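\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\spec}{\hat p}
\newcommand{\FF}{\mathbb F}
\newcommand{\CL}[1]{\left\lceil #1\right\rceil}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Parity edge-colorings of large complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{parity edge-coloring} of a graph $G$, no path uses every color an
even number of times.  The coloring is \emph{strong} if no open walk does so
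either.  Let $p(G)$ and $\spec(G)$ be the least numbers of colors in colorings
of these two kinds.  Bradshaw, Norin, and West proved that every strong parity
edge-coloring of a connected graph refines a \emph{canonical} coloring, in
which the vertices are distinct binary vectors and each edge is colored by the
sum of its endpoints.

We derive the same structure from the condition on paths alone.  If an
$n$-vertex graph has algebraic connectivity $\Omega(n)$, then every parity
edge-coloring with $O(n)$ colors refines a canonical coloring after
$O(\log^5n)$ vertices are deleted.  We also obtain the following exact results.
(1)~For large $n$, every parity edge-coloring of $K_n$ with at most $2n$ colors
is strong.  Hence $p(K_n)=2^{\CL{\log_2n}}-1$, which proves a conjecture of
Bunde, Milans, West, and Wu for all but finitely many $n$.
(2)~For large $s$ and $s\le t\le3s$, every parity edge-coloring of $K_{s,t}$
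with at most $s+t$ colors is strong.  Hence $p(K_{s,t})$ is the Hopf--Stiefel
number $s\circ t$; in particular, $p(K_{n,n})=2^{\CL{\log_2n}}$ for large $n$.
(3)~The equality $p(K_{s,t})=s\circ t$ holds for almost all pairs $(s,t)$.
\end{abstract}

\section{Introduction}

Fix an edge-coloring of a graph $G$.  A \emph{parity walk} is a walk that uses
every color an even number of times, and a \emph{parity path} is a path with at
least one edge that is a parity walk.  Following Bunde, Milans, West, and
Wu~\cite{BMWW,BMWW2}, we call the coloring a \emph{parity edge-coloring (pec)}
if it has no parity path, and a \emph{strong parity edge-coloring (spec)} if
each parity walk ends where it starts.  We write $p(G)$ and $\spec(G)$ for the
fewest colors in a pec and in a spec of $G$.  A spec is a pec, and a pec is a
proper edge-coloring, so $\chi'(G)\le p(G)\le\spec(G)$.

Specs arise from linear algebra.  An injective map $f$ from $V(G)$ to a
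\emph{binary vector space} (a vector space over $\FF_2$) determines a
\emph{canonical edge-coloring}, which gives color $f(u)+f(v)$ to the edge $uv$.
An edge-coloring $\phi$ \emph{refines} this coloring if $f(u)+f(v)$ depends only
on $\phi(uv)$.  In that case $\phi$ is a spec, because the vectors $f(u)+f(v)$
along a walk add up to the sum of the labels of its two ends.  Bradshaw, Norin,
and West proved the converse.

\begin{theorem}[\cite{BNW}]\label{thm:BNW}
If $G$ is connected, then each spec of $G$ refines some canonical edge-coloring.
\end{theorem}

Theorem~\ref{thm:BNW} turns the computation of $\spec(K_{s,t})$ into a problem
about sum sets that had been solved by Yuzvinsky~\cite{Yuz}.  The answer is the
\emph{Hopf--Stiefel function}, which by a result of Plagne~\cite{Pla} is given by
\begin{equation}\label{eq:HS}
s\circ t=\min_{j\ge0}\,2^j\left(\CL{s/2^j}+\CL{t/2^j}-1\right).
\end{equation}
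Note that $s\circ t\le s+t-1$ and $n\circ n=2^{\CL{\lg n}}$, where $\lg$ denotes
$\log_2$.

\begin{theorem}[\cite{BMWW2,BNW}]\label{thm:known}
Always $\spec(K_n)=2^{\CL{\lg n}}-1$ and $\spec(K_{s,t})=s\circ t$.
\end{theorem}

The proofs of these theorems rely on the fact that walks can be concatenated.
Paths cannot, and much less is known about $p(G)$.

\begin{conjecture}[\cite{BMWW}]\label{conj:Kn}
For every $n$, $p(K_n)=2^{\CL{\lg n}}-1$.
\end{conjecture}

\begin{question}[\cite{BMWW,BNW}]\label{q:Kst}
Does $p(K_{n,n})$ always equal $\spec(K_{n,n})$?  More generally, does
$p(K_{s,t})$ always equal $\spec(K_{s,t})$?
\end{question}

Conjecture~\ref{conj:Kn} was verified in~\cite{BMWW} for $n\le16$, and it is
immediate when $\chi'(K_n)$ attains the conjectured value.  Question~\ref{q:Kst}
was answered there when $s=2$ and when $s$ is a power of $2$ dividing $t$.
Hsu and Chang~\cite{HC} treated pairs with $s\le t$ in which $t$ is at most $2$
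below a multiple of $2^{\CL{\lg s}}$.  Both problems are listed as open
in~\cite{BNW}.

Our main result gives the conclusion of Theorem~\ref{thm:BNW} under the weaker
hypothesis that there is no parity path.

\begin{theorem}\label{thm:main}
There is a constant $n_0$ such that each of the following colorings refines a
canonical edge-coloring and hence is a spec:
\begin{itemize}
\item[\rm(a)] any pec of $K_n$ with at most $2n$ colors, where $n\ge n_0$;
\item[\rm(b)] any pec of $K_{s,t}$ with at most $s+t$ colors, where
$n_0\le s\le t\le3s$.
\end{itemize}
\end{theorem}

By Theorem~\ref{thm:known}, optimal pecs use few enough colors for
Theorem~\ref{thm:main} to apply.  They are therefore specs, and we obtain the
following.

\begin{corollary}\label{cor:values}
If $n\ge n_0$, then $p(K_n)=2^{\CL{\lg n}}-1$ and $p(K_{n,n})=2^{\CL{\lg n}}$.
If $n_0\le s\le t\le3s$, then $p(K_{s,t})=s\circ t$.  In all these cases, the
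optimal pecs are precisely the optimal specs.
\end{corollary}

The bound on the number of colors in Theorem~\ref{thm:main}(a) cannot be raised
to $4n$.

\begin{example}\label{ex:4n}
Let $n=2^k+3$ with $k\ge3$.  Color the complete graph on $\FF_2^k$ canonically,
and color a disjoint triangle with three independent vectors $e_1,e_2,e_3$.
Give each edge joining the two pieces its own new color.  This uses fewer than
$4n$ colors.  A parity path could use no joining edge, and neither piece
contains one, so we have a pec of $K_n$.  Now walk from $0$ to the triangle, go
around it, return to $0$ along the same edge, and follow the colors
$e_1,e_2,e_3$.  This parity walk ends at $e_1+e_2+e_3$, so the coloring is not a
spec.
\end{example}

In Example~\ref{ex:4n}, only three vertices are to blame.  The first step toward
Theorem~\ref{thm:main} shows that this is typical, for a much wider class of
graphs.  The \emph{algebraic connectivity} of $G$ is the largest $\lambda$ such
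that $\sum_{uv\in E(G)}(x_u-x_v)^2\ge\lambda\|x\|^2$ for all real vectors $x$
with $\sum_vx_v=0$.  It equals $n$ for $K_n$, and it equals $s$ for $K_{s,t}$
when $2\le s\le t$.

\begin{theorem}\label{thm:stable}
Let $G$ be a connected $n$-vertex graph with algebraic connectivity $\lambda$,
where $n\ge2$.  Let $\phi$ be a pec of $G$ with $m$ colors, and let
$d=\CL{10(m/\lambda)\ln n}$.  If $G$ has minimum degree at least $10^5d^4$, then
deleting at most $10^5d^5$ vertices leaves a graph on which $\phi$ refines a
canonical edge-coloring.
\end{theorem}

Since $s\circ t$ is usually unaffected by small changes in $s$ and $t$, this
already answers most instances of Question~\ref{q:Kst}, with no restriction on
$t/s$.

\begin{corollary}\label{cor:almost}
The equality $p(K_{s,t})=s\circ t$ holds for all but $o(N^2)$ of the pairs
$(s,t)$ with $1\le s,t\le N$.
\end{corollary}
\begin{proof}
We may assume $s,t\ge N/\ln N$.  For an optimal pec we then have
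$d=O(\ln^2N)$, so Theorems~\ref{thm:stable} and~\ref{thm:known} yield
$(s-D)\circ(t-D)\le p(K_{s,t})\le s\circ t$ for an integer $D=O(\ln^{10}N)$
depending only on $N$.

Choose $i$ with $\sqrt N\le2^i<2\sqrt N$, and let $a_j$ and $b_j$ be the binary
digits of $s-1$ and $t-1$ with place value $2^j$.  For all but $O(DN^{3/2})$
pairs, subtracting $D$ changes no digit with $j\ge i$.  For all but $3^i4^i$
pairs, $a_k=b_k=1$ for some $k\ge i$.  Both exceptional counts are $o(N^2)$, so
consider a pair with both properties.  The terms $F_j$ in the
minimum~\eqref{eq:HS} satisfy $F_j-F_{j+1}=2^j(a_j+b_j-1)$, so $F_j>F_{k+1}$ for
$j\le k$.  Thus only the terms with $j>k$ matter.  The same holds for
$(s-D,t-D)$, and these terms agree for the two pairs.
\end{proof}

We briefly describe the proofs.  In Section~\ref{sec:routing} we find a set $I$
of at most $d$ colors such that almost any two vertices are joined, in many
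ways, by short paths on which all colors outside $I$ cancel.  The set $I$ is
chosen by repeated averaging along matchings, as in the cut-matching game of
Khandekar, Rao, and Vazirani~\cite{KRV}; the resulting walks resemble the random
subproducts of Erd\H os and R\'enyi~\cite{ER}.  Only $d$ parities then remain to
be controlled.  In Section~\ref{sec:labeling} we control them by stringing
together disjoint gadgets that each offer two routes.  This device is familiar
from work on zero-sum cycles~\cite{AK,MS,LM}, and the vertex labels come from a
quotient space, as in~\cite{BMWW2,BNW}.  Section~\ref{sec:sums} collects
consequences of theorems of Kneser~\cite{Kne} and Even-Zohar~\cite{EZ} on sum
sets.  We use them in Section~\ref{sec:complete} to restore the deleted
vertices.

Our results stop short of the full conjecture.  The constant $n_0$ can be
computed from the proofs, but it is far larger than $16$, so
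Conjecture~\ref{conj:Kn} remains open for finitely many $n$.
Question~\ref{q:Kst} also remains open for the pairs not covered by
Corollaries~\ref{cor:values} and~\ref{cor:almost}.  A positive answer to the
next question would settle both problems.

\begin{question}
Does Theorem~\ref{thm:main} hold for all $n$, $s$, and $t$ when the numbers of
colors are at most $2n-3$ and $s+t-2$, respectively?
\end{question}

\section{Routing with few colors}\label{sec:routing}

In this section and the next, $G,n,\lambda,\phi,m,d$ are as in
Theorem~\ref{thm:stable}, and $\delta$ is the minimum degree of $G$.  We view the
colors as a basis of a binary vector space, and we write $\phi(P)$ for the sum of
the colors on a path $P$.  Thus parity paths are those with $\phi(P)=0$.  We
write $\ang S$ for the span of $S$.  Disjoint paths are always vertex-disjoint.

Let $v$ have degree $\delta$.  Applying the definition of $\lambda$ to the
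indicator vector of $v$ minus the constant vector $1/n$ yields
$\lambda\le2\delta\le2m$.  Hence
\begin{equation}\label{eq:d}
d\ge5\ln n,\qquad d\ge4,\qquad m/\delta\le d.
\end{equation}

\begin{definition}
Given colors $c_1,\ldots,c_d$, not necessarily distinct, define a random walk
$W_v$ from each vertex $v$ as follows.  At step $i$, if the current vertex has an
incident edge of color $c_i$, then cross that edge with probability $1/2$.
Otherwise, stay at the current vertex.
\end{definition}

\begin{lemma}\label{lem:mix}
The colors $c_1,\ldots,c_d$ can be chosen so that, for all $u,v\in V(G)$, the
walk $W_u$ ends at $v$ with probability at least $1/(2n)$.
\end{lemma}
\begin{proof}
Let $M_c$ be the transition matrix for a step using color $c$.  Since each color
class is a matching, $M_c$ is doubly stochastic, and multiplying a row vector $x$
by $M_c$ averages its entries over each edge of color $c$.  If $\sum_vx_v=0$,
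then
\[
\sum_c\left(\|x\|^2-\|xM_c\|^2\right)=\frac12\sum_{uv\in E(G)}(x_u-x_v)^2
\ge\frac\lambda2\|x\|^2.
\]
Let $J$ be the all-$1$ matrix, and let $N_i=M_{c_1}\cdots M_{c_i}-J/n$.  The rows
of $N_i$ sum to $0$, and $N_{i+1}=N_iM_{c_{i+1}}$.  Let $\sigma_i$ be the sum of
the squares of the entries of $N_i$, so $\sigma_0=n-1$.  Summing the inequality
above over the rows of $N_i$ shows that some choice of $c_{i+1}$ yields
$\sigma_{i+1}\le(1-\frac\lambda{2m})\sigma_i$.  With these choices,
$\sigma_d\le ne^{-\lambda d/(2m)}\le n^{-4}$.  Hence every entry of $N_d$ has
absolute value at most $n^{-2}$, which is at most $1/(2n)$.
\end{proof}

Fix such colors, and let $I=\{c_1,\ldots,c_d\}$.  Let $q_v(z)$ be the expected
number of times $i\in\{0,\ldots,d\}$ at which $W_v$ is at $z$.  Because the
transition matrices are doubly stochastic,
\begin{equation}\label{eq:q}
\sum_zq_v(z)=\sum_vq_v(z)=d+1\le2d.
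\end{equation}

\begin{definition}
Vertices $u$ and $v$ are \emph{close} if $\sum_zq_u(z)q_v(z)\ge1/60$.  The
\emph{shadow} of a vertex set $Z$ is the set of vertices $v$ such that
$\sum_{z\in Z}q_v(z)\ge1/60$.
\end{definition}

Since $q_v(v)\ge1$, each vertex is close to itself, and each set lies in its
shadow.  By~\eqref{eq:q}, each vertex is close to at most $240d^2$ vertices, and
the shadow of $Z$ has at most $120d|Z|$ vertices.

\begin{lemma}\label{lem:three}
Let $x_1,y_1,x_2,y_2,x_3,y_3$ be vertices outside the shadow of $Z$, no two of
which are close.  Then $G-Z$ contains disjoint paths $R_1,R_2,R_3$ such that
$R_i$ joins $x_i$ to $y_i$, has at most $2d$ edges, and uses only colors in $I$.
\end{lemma}
\begin{proof}
Independently for each $i$, choose a vertex uniformly at random, and run
$W_{x_i}$ and $W_{y_i}$ conditioned on ending there.  The union of these two
walks contains an $x_i,y_i$-path $R_i$ with at most $2d$ edges, all having colors
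in $I$.  By Lemma~\ref{lem:mix}, each possible outcome of either walk is at most
twice as likely in this experiment as it is without conditioning.  Hence
\[
\Pr[z\in V(R_i)]\le2q_{x_i}(z)+2q_{y_i}(z)
\]
for every vertex $z$.  Summing over $z\in Z$ shows that $R_i$ meets $Z$ with
probability less than $4/60$.  For $i\ne j$, multiplying the bounds for $R_i$ and
$R_j$ and summing over all $z$ shows that these paths meet with probability less
than $16/60$.  The six bad events have total probability less than
$(3\cdot4+3\cdot16)/60=1$.
\end{proof}

A prescribed vertex may lie in the shadow of $Z$.  We can escape from it along an
edge whose color is not in $I$, provided that we cancel that color elsewhere.

\begin{definition}
A \emph{link} is a path $P$ with at least one edge such that $\phi(P)\in\ang I$.
Let $\rho=2\cdot10^4d^4$.  An edge is \emph{long} if its endpoints are not close.
A color is \emph{popular} if it appears on at least $\rho$ long edges.  A vertex
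is \emph{good} if at least $\rho$ of its incident edges have popular colors.
\end{definition}

\begin{lemma}\label{lem:link}
All but at most $8\cdot10^4d^5$ vertices are good.  If $u$ and $v$ are distinct
good vertices and $|Z|\le100d^3$, then some link joins $u$ to $v$, has at most
$7d$ edges, and has no internal vertex in $Z$.
\end{lemma}
\begin{proof}
At most $m\rho$ long edges have unpopular colors.  A vertex that is not good is
incident to at least $\delta-\rho-240d^2$ of them, and this is at least
$\delta/2$.  By~\eqref{eq:d}, there are at most $4m\rho/\delta\le4\rho d$ such
vertices.

For the second statement, let $Z'=Z\cup\{u,v\}$.  Choose in order an edge $uu'$
with a popular color, a long edge $ww'$ with the same color, an edge $vv'$ with a
popular color, and a long edge $zz'$ with the same color as $vv'$.  We require
that $u',w,w',v',z,z'$ avoid the shadow of $Z'$ and that no two of them be close.
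At each step there are at least $\rho$ candidates, while the number of forbidden
vertices is at most
\[
120d(100d^3+2)+4\cdot240d^2<\rho.
\]
Each forbidden vertex excludes at most one candidate, so the choices can be made.

By Lemma~\ref{lem:three}, $G-Z'$ has disjoint paths from $u'$ to $w$, from $w'$
to $z$, and from $z'$ to $v'$ using only colors in $I$.  With the four chosen
edges, whose colors cancel in pairs, they form a link from $u$ to $v$.  It has at
most $6d+4\le7d$ edges.
\end{proof}

\section{Labeling almost all vertices}\label{sec:labeling}

We prove Theorem~\ref{thm:stable} in a stronger form, which also gives
information about paths through the deleted vertices.  The extra information
concerns collections of fragments that might be joined into a parity path.

\begin{definition}
A \emph{chain} is a list $P_0,\ldots,P_k$ of disjoint paths, with $k\ge1$, whose
union uses every color an even number of times.  The paths $P_0$ and $P_k$ may be
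single vertices, but the others must have edges.  If $P_i$ runs from $a_i$ to
$b_i$, then the \emph{joints} of the chain are the $2k$ distinct vertices
$b_0,a_1,b_1,\ldots,b_{k-1},a_k$.  When the joints have been labeled with
vectors, the \emph{value} of the chain is the sum of their labels.
\end{definition}

\begin{theorem}\label{thm:core}
There is a set $U$ containing all but at most $10^5d^5$ vertices of $G$, and a map
$f$ from $U$ to a binary vector space, such that
\begin{itemize}
\item[\rm(a)] $f$ is injective;
\item[\rm(b)] if edges $xy$ and $x'y'$ of $G[U]$ have the same color, then
$f(x)+f(y)=f(x')+f(y')$;
\item[\rm(c)] every chain in $G$ that has at most $d$ vertices and has all its
joints in $U$ has nonzero value.
\end{itemize}
\end{theorem}
\begin{proof}
A \emph{switch} is a pair of links $P$ and $P'$ that join the same two good
vertices and have at most $14d$ edges each.  The two links may intersect.  A
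switch has at most $28d$ vertices, and its \emph{difference} is
$\phi(P)+\phi(P')$.

For $Z\subseteq V(G)$, let $S(Z)$ be the span of the differences of the switches
in $G-Z$.  This is a subspace of $\ang I$, and enlarging $Z$ cannot enlarge it.
Start with $Z$ empty.  Whenever adding at most $50d^2$ vertices to $Z$ would make
$S(Z)$ smaller, add them.  Since $\dim\ang I\le d$, the process ends at a set
$Z_0$ with $|Z_0|\le50d^3$.  Writing $S=S(Z_0)$, we have
\begin{equation}\label{eq:stable}
S(Z_0\cup Z)=S\quad\text{whenever }|Z|\le50d^2.
\end{equation}
Let $U$ be the set of good vertices outside $Z_0$.  By Lemma~\ref{lem:link}, $U$
has the required size.  We may assume that $U$ is nonempty.

For distinct $u,v\in U$, Lemma~\ref{lem:link} provides a link $P$ from $u$ to $v$
in $G-Z_0$.  By the definition of $S$, the coset $\phi(P)+S$ is the same for all
such links with at most $14d$ edges; call it $g(u,v)$.  Given distinct
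$u,v,w\in U$, take a link from $u$ to $v$ avoiding $Z_0\cup\{w\}$, and then a
link from $v$ to $w$ whose internal vertices avoid $Z_0$ and the first link.
Each can be chosen with at most $7d$ edges.  Their union is a link, so
$g(u,w)=g(u,v)+g(v,w)$.  Fix $r\in U$, and define $f\colon U\to\ang I/S$ by
$f(r)=0$ and $f(v)=g(r,v)$ for $v\ne r$.  Now
\begin{equation}\label{eq:g}
g(u,v)=f(u)+f(v)\quad\text{for all distinct }u,v\in U.
\end{equation}

To prove (b), note that distinct edges $xy$ and $x'y'$ with the same color are
disjoint.  Take a link $P$ from $y$ to $y'$ that avoids $Z_0\cup\{x,x'\}$ and has
at most $7d$ edges.  Adding the two edges produces a link from $x$ to $x'$ with
the same color sum.  Thus $g(x,x')=g(y,y')$, and (b) follows from~\eqref{eq:g}.

To prove (c), suppose that such a chain $P_0,\ldots,P_k$ has value $0$.  Let
$\ell=\dim S$.  We greedily choose disjoint switches $T_1,\ldots,T_\ell$ that
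avoid $Z_0$ and the chain, and whose differences form a basis of $S$.  At each
stage, the chain and the earlier switches occupy at most $d+28d^2$ vertices.
By~\eqref{eq:stable}, some switch avoiding these vertices and $Z_0$ has
difference outside the span of the earlier differences.

Arrange the pieces in the order $P_0,T_1,\ldots,T_\ell,P_1,\ldots,P_k$.  Using
Lemma~\ref{lem:link}, join the end of each piece to the start of the next by a
link whose internal vertices avoid $Z_0$, all the pieces, and the earlier links.
We need at most $2d$ links, so the set to be avoided never has more than
$50d^3+d+28d^2+14d^2\le100d^3$ vertices.

Selecting one of the two links in each switch now produces a path $Q$.  The chain
contributes $0$ to $\phi(Q)$, and the rest of $Q$ consists of links to
which~\eqref{eq:g} applies.  Each endpoint of a switch is an end of two of these
links, and each joint is an end of one.  Hence $\phi(Q)+S$ is the value of the
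chain; that is, $\phi(Q)\in S$.  Changing the selection in $T_i$ adds the
difference of $T_i$ to $\phi(Q)$.  Since the differences span $S$, some selection
yields $\phi(Q)=0$.  This is a parity path, a contradiction.

Finally, (a) is the case of (c) in which the chain consists of two single
vertices.
\end{proof}

Parts (a) and (b) say that $\phi$ refines a canonical edge-coloring on $G[U]$, so
Theorem~\ref{thm:stable} is proved.

\section{Sum sets}\label{sec:sums}

To restore the deleted vertices, we need to know that the labels fill a large
part of their span.  We deduce this from two known results.  As usual,
$A+B=\{a+b\colon a\in A,\ b\in B\}$.

\begin{theorem}[\cite{Kne}]\label{thm:Kneser}
If $A$ and $B$ are nonempty subsets of a finite abelian group and
$K=\{g\colon g+A+B=A+B\}$, then $|A+B|\ge|A+K|+|B+K|-|K|$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{EZ}}]\label{thm:EZ}
Let $A$ and $B$ be nonempty subsets of a finite binary vector space $H$, with
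$\ang{A+A}=H$ and $|A|\le\frac34|H|$.  Let $r$ be the largest positive integer
such that $|A|\le(r+1)2^{-r}|H|$.  If $0\le k<r$ and $-1\le w\le1$, then
\[
\frac{2^r|B|}{|H|}=\sum_{i=0}^k\binom ri+w\binom{r-1}k
\quad\text{implies}\quad
\frac{2^r|A+B|}{|H|}\ge\sum_{i=0}^{k+1}\binom ri+w\binom{r-1}{k+1}.
\]
\end{theorem}

\begin{lemma}\label{lem:growth}
Let $A$ and $B$ be nonempty subsets of a finite binary vector space $H$, with
$\ang{A+A}=H$.
\begin{itemize}
\item[\rm(a)] If $A+B\ne H$, then $|A+B|\ge|B|+\frac23|A|$.
\item[\rm(b)] If $|A|\le|B|\le\frac38|H|$, then $|A+B|\ge|B|+\frac76|A|$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), translate so that $0\in A$.  Define $K$ as in Theorem~\ref{thm:Kneser},
and let $i$ be the number of cosets of $K$ that meet $A$.  If $i\le2$, then $A+K$
is a subspace containing $A$, so $A+K=H$ and $A+B=H$.  Hence $i\ge3$, and
$|A+B|-|B|\ge(i-1)|K|\ge\frac23|A|$.

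For (b), define $r$ as in Theorem~\ref{thm:EZ}; note that $r\ge3$.  Let
$\alpha,\beta,\gamma$ be the sizes of $A,B,A+B$ in units of $2^{-r}|H|$.  The
choice of $r$ gives $(r+2)/2<\alpha\le r+1$, so $2<\beta\le\frac38\cdot2^r$.
As $k$ and $w$ vary, the expression for $\beta$ in Theorem~\ref{thm:EZ} takes all
values from $0$ to $2^r$.  For suitable $k$ and $w$ we therefore have
\[
\gamma-\beta\ge(1-w)\binom{r-1}k+(1+w)\binom{r-1}{k+1}.
\]
Since $\beta>2$, we have $k\ge1$.  If $r=3$, then $\beta\le3$ forces $k=1$ and
$w\le-1/2$, so $\gamma-\beta\ge3-w\ge\frac72\ge\frac76\alpha$.  If $r\ge4$, then
$k\ge r-2$ would give $\beta\ge2^r-2r\ge2^{r-1}$.  Hence $1\le k\le r-3$, and
$\gamma-\beta\ge2(r-1)\ge\frac65(r+1)\ge\frac76\alpha$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $A$ and $B$ be nonempty subsets of a finite binary vector space, with
$|B|\le3.1|A|$.  Let $H=\ang{A+A}$ and $L=\ang{(A+A)\cup(B+B)}$, and let $j$ be
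the number of cosets of $H$ that meet $B$.
\begin{itemize}
\item[\rm(a)] If $|A|\le|B|$ and $|A+B|\le|B|+1.01|A|$, then $|B|\ge0.37|L|$.
\item[\rm(b)] If $|A+B|\le|B|+0.01|A|$, then $|B|\ge(j-0.01)|H|$ and
$|B|\ge0.74|L|$.
\end{itemize}
\end{lemma}
\begin{proof}
Note that $|A|\le|H|$ and $|L|\le2^{j-1}|H|$.  Split $B$ into nonempty sets
$B_1,\ldots,B_j$ along the cosets of $H$.  The sets $A+B_i$ lie in distinct
cosets of $H$.  Call $B_i$ \emph{full} if $A+B_i$ is an entire coset.  By
Lemma~\ref{lem:growth}(a), each $B_i$ that is not full contributes at least
$\frac23|A|$ to $|A+B|-|B|$.

In (a), we have $j|A|\le|A+B|\le4.11|A|$, so $j\le4$.  If $j=1$, then $L=H$, and
Lemma~\ref{lem:growth}(b) yields $|B|>\frac38|L|$.  Suppose that $j\ge2$.  At
most one $B_i$ is not full, so $|A+B|\ge(j-1)|H|+|A|$ and $|B|\ge(j-1.01)|H|$.
Now use $j-1.01\ge0.37\cdot2^{j-1}$, which holds for $j\in\{2,3,4\}$.

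In (b), every $B_i$ is full, so $j|H|=|A+B|\le|B|+0.01|A|$.  This yields
$|B|\ge(j-0.01)|H|$ and $j\le3$.  Finally, $j-0.01\ge0.74\cdot2^{j-1}$ for
$j\in\{1,2,3\}$.
\end{proof}

\section{Complete graphs and complete bipartite graphs}\label{sec:complete}

We prove both parts of Theorem~\ref{thm:main} at once.  When $G=K_{s,t}$ with
$s\le t\le3s$, let $X$ and $Y$ be the parts of sizes $s$ and $t$.  When $G=K_n$,
let $X=Y=V(G)$ and $s=t=n$.  Throughout this section, $\phi$ is a pec of $G$ with
at most $s+t$ colors, and $s$ is sufficiently large.  Every term written $o(s)$
is $O(\log^5s)$ with an absolute implied constant.

Here $\lambda=s$, so $d=O(\log s)$, and $d\ge40$ by~\eqref{eq:d}.
Theorem~\ref{thm:core} provides a set $U$ omitting $o(s)$ vertices, together with
a labeling $f$.  Its three conclusions remain true when $U$ is replaced with a
subset.  By deleting $o(s)$ more vertices from $U$, we may assume
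$|U\cap X|\le|U\cap Y|$.

\begin{definition}
A \emph{leg} at a vertex $v\notin U$ consists of an edge $vw$ with $w\in U$ and
an edge $xy$ of $G[U]$ having the same color.  Its \emph{value} is
$f(w)+f(x)+f(y)$.  Legs at $v$ are \emph{separate} if they share no vertex other
than $v$.  A vertex outside $U$ is \emph{anchored} if it has $100$ pairwise
separate legs; otherwise it is \emph{loose}.
\end{definition}

Given a loose vertex $v$, obtain $U_v$ from $U$ by deleting the vertices in a
maximal family of separate legs at $v$.  Fewer than $300$ vertices are deleted,
and
\begin{equation}\label{eq:loose}
\text{no color on an edge from $v$ to $U_v$ appears in $G[U_v]$.}
\end{equation}
If there is no loose vertex, then we say that we are in \emph{Case 1}.  Otherwise
we are in \emph{Case 2}; we choose one loose vertex $v_0$ and replace $U$ with
$U_{v_0}$.  From now on $U$ is fixed, and the terms above refer to this final
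set.  In Case 2, the vertex $v_0$ now has no legs at all.

Let $A=f(U\cap X)$ and $B=f(U\cap Y)$, so $|A|=s-o(s)$ and $|B|=t-o(s)$.  Define
$H$, $L$, and $j$ as in Lemma~\ref{lem:dense}.  In Case 1, let $\Gamma=L$.  In
Case 2, add a new basis vector $\xi$ to the space of labels, and let
$\Gamma=L+\ang\xi$.  Each of $A$ and $B$ lies in a single coset of $\Gamma$.

\begin{definition}
A nonzero vector is \emph{frequent} if it equals $f(u)+f(v)$ for at least $10$
pairs $\{u,v\}\subseteq U$.  A \emph{parity forest} is a nonempty union of
disjoint paths, each having an edge, that uses every color an even number of
times.  Its \emph{endpoint sum} is the sum of the labels on the ends of these
paths.
\end{definition}

\begin{observation}\label{obs:forest}
If a parity forest with at most $8$ vertices has a frequent endpoint sum, then
adding two vertices of $U$ turns it into a chain with value $0$.
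\end{observation}
\begin{proof}
The pairs in $U$ having that sum are disjoint, since $f$ is injective on $U$.
Hence one such pair avoids the forest.  Use its two vertices as the first and
last paths.
\end{proof}

\begin{lemma}\label{lem:frequent}
Among any three distinct vectors in a coset of $\Gamma$, some two have a frequent
sum.  In Case 2, also $|B|\ge(j-0.01)|H|$, and every nonzero vector in $H$ is
frequent.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:core}(b), $G[U]$ uses at least $|A+B|-1$ colors.  In Case 1,
this yields $|A+B|\le s+t+1\le|B|+1.01|A|$.  In Case 2, the colors on the edges
from $v_0$ to $U$ are absent from $G[U]$, and there are at least $s-o(s)$ of
them.  Hence $|A+B|\le t+o(s)\le|B|+0.01|A|$.  In both cases,
Lemma~\ref{lem:dense} yields $|B|\ge0.37|\Gamma|$.

The translates of $B$ by the three given vectors lie in one coset of $\Gamma$ and
have total size at least $1.11|\Gamma|$.  Thus two of them share at least
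$0.03|\Gamma|$ elements.  Since $0.03|\Gamma|\ge0.03|B|\ge20$, the sum of the
corresponding two vectors is frequent.

In Case 2, Lemma~\ref{lem:dense}(b) gives $|B|\ge(j-0.01)|H|$.  Hence some coset
of $H$ contains at least $0.99|H|$ elements of $B$, which makes every nonzero
vector in $H$ frequent.
\end{proof}

We next label the vertices outside $U$, starting with the anchored ones.

\begin{lemma}\label{lem:anchored}
Each anchored vertex $v$ has $50$ pairwise separate legs with the same value.
This value lies in $A+L$ if $v\in X$ and in $B+L$ if $v\in Y$.
\end{lemma}
\begin{proof}
The value of any leg at $v$ lies in $B+A+B$ if $v\in X$ and in $A+A+B$ if
$v\in Y$, so it lies in the stated coset.  Two separate legs at $v$ form a parity
forest with seven vertices.  Its endpoints are in $U$, and its endpoint sum is
the sum of the two values.  By Observation~\ref{obs:forest} and
Theorem~\ref{thm:core}(c), this sum is not frequent.  By
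Lemma~\ref{lem:frequent}, $100$ separate legs have at most two distinct values.
\end{proof}

For each anchored vertex $v$, fix $50$ such legs, and let $f(v)$ be their value.
When $v$ is loose and color $c$ appears on an edge from $v$ to $U$, let $v^c$
denote the other end of that edge.

\begin{lemma}\label{lem:loose}
In Case 2, the loose vertices can be labeled so that $f(v)\in\xi+A+L$ for
$v\in X$ and $f(v)\in\xi+B+L$ for $v\in Y$, and so that any two loose vertices
$v$ and $w$ satisfy $f(v)+f(w)=f(v^c)+f(w^c)$ for at least $s-o(s)$ colors $c$.
\end{lemma}
\begin{proof}
Let $v$ be loose.  The graph $G[U_v]$ has a vertex of degree $t-o(s)$, so at most
$s+o(s)$ colors are absent from it.  By~\eqref{eq:loose} and the choice of $v_0$,
all edges from $v$ or $v_0$ to $U_v$ have absent colors.  Each of these two
vertices has at least $s-o(s)$ such edges.  Let $C_v$ be the set of colors $c$
for which both $v^c$ and $v_0^c$ exist.  We conclude that $|C_v|\ge s-o(s)$ and
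$|C_{v_0}|\le s+o(s)$.  Since $C_v\subseteq C_{v_0}$, any two loose vertices $v$
and $w$ satisfy $|C_v\cap C_w|\ge s-o(s)$.

We claim that the labels of the neighbors of a loose vertex $v$ in $U$ lie in one
coset of $H$.  For $v\in Y$ this follows from the definition of $H$.  If
$v\in X$, then $v$ has $t-o(s)$ edges to $U_v$, so $t\le s+o(s)$.  Now
$|B|\ge(j-0.01)|H|\ge(j-0.01)|A|$ forces $j=1$, as desired.

For $c\in C_v$, let $g_v(c)=f(v^c)+f(v_0^c)$.  We show that $g_v$ is constant.
This is clear for $v=v_0$, so let $v\ne v_0$.  For distinct $c,c'\in C_v$, the
paths $v^c\,v\,v^{c'}$ and $v_0^c\,v_0\,v_0^{c'}$ are disjoint unless
$v^c=v_0^{c'}$ or $v^{c'}=v_0^c$.  When disjoint, they form a parity forest with
endpoint sum $g_v(c)+g_v(c')$, which lies in $H$ by the claim.  By
Observation~\ref{obs:forest} and Theorem~\ref{thm:core}(c), this sum is not
frequent, so by Lemma~\ref{lem:frequent} it is $0$.  For each $c$, disjointness
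fails for at most two colors $c'$.  Thus any two colors in $C_v$ can be compared
through a third, and $g_v$ is constant.

Fix $z\in U$ in the same part as $v_0$ (any $z\in U$ when $G=K_n$), and put
$f(v)=\xi+f(z)+g_v$.  Since $f(z)+f(v_0^c)\in A+B$, the label $f(v)$ lies in the
required coset.  For $c\in C_v\cap C_w$, we have
$f(v)+f(w)=g_v+g_w=f(v^c)+f(w^c)$.
\end{proof}

All vertices are now labeled, with $f(X)\subseteq A+\Gamma$ and
$f(Y)\subseteq B+\Gamma$.  For small chains, we can drop the requirement that the
joints lie in $U$.

\begin{lemma}\label{lem:chain}
Every chain in $G$ with at most $10$ vertices has nonzero value.
\end{lemma}
\begin{proof}
Suppose that such a chain has value $0$.  We replace its joints outside $U$ with
joints in $U$, without changing the value.  We will add at most three vertices
for each original joint, so the chain never has more than $40$ vertices.

Let $v$ be an anchored joint.  One of its $50$ fixed legs meets the current chain
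only at $v$; let its edges be $vw$ and $xy$.  Extend the path ending at $v$ along
$vw$, and insert $xy$ as a new path immediately after $P_0$.  This produces a
chain in which the joint $v$ is replaced with $w,x,y$.  The value is unchanged,
since $f(v)=f(w)+f(x)+f(y)$.

The labels involving $\xi$ are precisely those of the loose vertices, so the
number of loose joints is even.  Group them into pairs.  For each pair $\{v,w\}$,
Lemma~\ref{lem:loose} provides a color $c$ with $f(v)+f(w)=f(v^c)+f(w^c)$ such
that $v^c$ and $w^c$ are not in the current chain.  These two vertices are
distinct, because $\phi$ is proper.  Adding the edges $vv^c$ and $ww^c$ replaces
the joints $v,w$ with $v^c,w^c$ and again preserves the value.

The final chain has at most $40\le d$ vertices, has all joints in $U$, and has
value $0$.  This contradicts Theorem~\ref{thm:core}(c).
\end{proof}

Edges of the same color need not yet have the same label sum.  We finish by
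showing that at most one discrepancy can occur, and that it can be factored out.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The \emph{defect} of a pair of distinct edges with the same color is the sum of
the labels of their four endpoints.  Since each edge joins $X$ to $Y$, every
defect lies in $\Gamma$.  By Lemma~\ref{lem:chain} and
Observation~\ref{obs:forest}, no parity forest with at most $8$ vertices has a
frequent endpoint sum.  In particular, no defect is frequent.

Suppose that pairs $M$ and $M'$ have distinct nonzero defects $h$ and $h'$.  Both
pairs are matchings, so their symmetric difference $F$ has maximum degree at most
$2$.  It uses every color an even number of times, and the labels of its vertices
of degree $1$ sum to $h+h'$.  A cycle in $F$ would alternate between $M$ and $M'$
and hence use all four edges, giving $h+h'=0$.  Thus $F$ is a parity forest with
at most $8$ vertices, and $h+h'$ is not frequent.  Now the vectors $0,h,h'$
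contradict Lemma~\ref{lem:frequent}.

Hence there is at most one nonzero defect.  Call it $h$, with $h=0$ if there is
none, and let $\bar f(v)=f(v)+\ang h$.  By construction, $\bar f(u)+\bar f(v)$
depends only on the color of the edge $uv$.  It remains to show that $\bar f$ is
injective.

Applying Lemma~\ref{lem:chain} to two single vertices shows that $f$ is
injective.  Suppose that $f(u)+f(v)=h\ne0$, where $h$ is the defect of
$\{e,e'\}$.  Neither $e$ nor $e'$ is $uv$, since otherwise the other edge would
have equal labels at its ends.  We form a chain as follows.  If $u$ lies on $e$
or $e'$, then the first path is that edge, starting at $u$; otherwise it is the
single vertex $u$.  Choose the last path in the same way, ending at $v$.  Place
any remaining edges of $\{e,e'\}$ between them.  The set of joints is the
symmetric difference of $\{u,v\}$ with the set of endpoints of $e$ and $e'$.
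Thus the value is $f(u)+f(v)+h=0$, contradicting Lemma~\ref{lem:chain}.

Therefore $\bar f$ is injective, and $\phi$ refines the canonical edge-coloring
that it determines.
\end{proof}

\end{document}
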